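# Transverse momentum spectra in strong abelian fields: sharp tail criteria and a universal bound on the yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider boson and fermion pairs created by a homogeneous longitudinal abelian field of arbitrary strength and time dependence. We prove necessary and sufficient conditions for exponential and polynomial transverse momentum spectra. The inverse slope of the spectrum is exactly $1/(4d)$, where $d$ is the half-width of the strip in which the field is bounded and analytic. This holds at every longitudinal momentum with at most one exception, which can occur. A power tail appears if and only if it appears in lowest-order perturbation theory, and then with the same coefficient. We also show that the density of fermion pairs never exceeds $(e^2/12\pi)\int E^2dt$, and that this constant is optimal.

## 1. Introduction

In the flux tube picture of heavy ion collisions, partons are created by a strong longitudinal field which changes rapidly in time. Their transverse spectrum carries information about this evolution. For a homogeneous abelian field it follows from a quantum kinetic equation [1,2].

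Skokov and Lévai solved this equation numerically for three time profiles [3]. They found an exponential spectrum for a pulse and polynomial spectra for long-lived fields, and concluded that the time dependence decides between the two. They fitted the polynomial fermion spectrum by $\ln k_T/k_T^4$. A later SU(2) calculation gave the same behavior, which they did not derive analytically [4].

The passage from a given field to its tail is well understood. In adiabatic theory a discontinuous derivative produces a power law [5], and analyticity gives an exponential bound [6]. Complex turning point methods describe analytic pulses [7,8]. Villalba recently exhibited both regimes for a cusp and its rounded version [9].

The converse is harder, because strong fields allow cancellations. There are solitonic fields which create no pairs at a chosen momentum [10]. For a single one-dimensional scattering problem, Sobolev regularity of the potential is equivalent to weighted square integrability of the reflection coefficient [11]. Here, however, the potential depends on the longitudinal momentum, which ranges over the whole line.

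Pulse shapes giving large yields have been sought by numerical optimization [12]. In cosmology, Ageeva and Stepanov used the trace identities of Ref. [13] to derive sum rules and lower bounds for graviton production [14]. We know of no sharp upper bound on the yield of an electric field of arbitrary profile.

In this paper we prove such a bound (Theorem 1) and characterize the fields with polynomial and exponential spectra (Theorems 2 and 3). The results hold to all orders in the field. Section 2 introduces the mode equations. Section 3 treats the kinetic equation at large momentum. Section 4 contains the theorems and applies them to the profiles of Ref. [3]. Section 5 discusses the results.

## 2. Bosons and fermions in a longitudinal field

Upper signs refer to bosons and lower signs to fermions. Transverse momenta are continuous, as for a wide flux tube. Let $k$ be the initial longitudinal momentum and $\mu=(m^2+k_T^2)^{1/2}$ the transverse mass. We write

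$$F=eE,\qquad a(t)=\int_{-\infty}^tF\,dt',\qquad P=k+a,\qquad \Omega=(\mu^2+P^2)^{1/2}.$$

For each spin state the Dirac equation reduces to

$$i\dot\psi=(P\sigma_3+\mu\sigma_1)\psi. \tag{1}$$

The boson mode and the upper component of $\psi$ both satisfy

$$\ddot\phi+(\mu^2+Q)\phi=0,\qquad Q=P^2+i\eta F, \tag{2}$$

with $\eta=0$ for bosons and $\eta=1$ for fermions. The lower component of $\psi$ satisfies eq. (2) with $\eta=-1$.

Let $f_\pm(k,\mu)$ be the final occupation number. The vacuum persists with probability $\exp(-w_\pm\times\text{volume})$, where

$$w_\pm=\frac{n_\pm}{8\pi^2}\int_{m^2}^\infty d\mu^2\int dk\,\big[\pm\ln(1\pm f_\pm)\big],\qquad n_+=1,\quad n_-=2. \tag{3}$$

Since $f\le-\ln(1-f)$, the density of fermion pairs is at most $w_-$.

Theorems 2 and 3 concern fields of the following class.

**(H)** $F$ is real and square integrable. Outside a finite interval it is smooth, and $F$ and each of its derivatives are $O(e^{-\varepsilon|t|})$ for some $\varepsilon>0$.

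Jumps and cusps are allowed, and $\int F\,dt$ need not vanish. We fix $0<\varepsilon'<\varepsilon$.

Theorem 1 will be reduced to the case $a\in C_c^\infty$. In that case put $\omega^2=k^2+\mu^2$. The solution of eq. (2) which equals $e^{-i\omega t}$ before the pulse equals $\alpha e^{-i\omega t}+\beta e^{i\omega t}$ after it. For physical momenta $|\alpha|^2=1\pm f_\pm$.

We need $\alpha(k,\omega)$ at complex arguments. With $q=Q-k^2$ and $h=e^{i\omega t}\phi$,

$$h(t)=1-\int_{-\infty}^t\frac{e^{2i\omega(t-t')}-1}{2i\omega}\,q\,h\,dt',\qquad \alpha=1+\frac1{2i\omega}\int q\,h\,dt .$$

Thus $\omega\alpha$ is entire in $k$ and $\omega$. For $\operatorname{Im}\omega\ge0$ the kernel is bounded by $\min(t-t',1/|\omega|)$. Iteration shows that $\alpha\to1$ as $\omega\to\infty$ at fixed $k$. It also gives $|h|\le\cosh(\ell\|q\|_\infty^{1/2})$, where $\ell$ is the duration of the pulse. Therefore

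$$\ln^+|\alpha|\le C(1+|k|)^{1/2}+\ln^+(1/|\omega|),\qquad \operatorname{Im}\omega\ge0. \tag{4}$$

The two components of $\psi$ have the same $\alpha$. Complex conjugation of eq. (2) then gives, for both statistics,

$$|\alpha(k,-\omega)|=|\alpha(k,\omega)|\qquad(k,\omega\text{ real}). \tag{5}$$

## 3. The kinetic equation at large momentum

Put $\Theta=\int_0^t\Omega\,dt'$ and $Y=(Ae^{-i\Theta},Be^{i\Theta})^T$. For bosons we substitute $\phi=(Y_1+Y_2)/\sqrt{2\Omega}$ and $\dot\phi=-i\sqrt{\Omega/2}\,(Y_1-Y_2)$. For fermions we substitute $\psi=e^{-i\theta\sigma_2/2}\sigma_3Y$ with $\cot\theta=P/\mu$. This gives

$$\dot A=g\,e^{2i\Theta}B,\qquad \dot B=\pm g\,e^{-2i\Theta}A,\qquad g_+=\frac{FP}{2\Omega^2},\quad g_-=\frac{F\mu}{2\Omega^2}, \tag{6}$$

with $(A,B)=(1,0)$ at $t=-\infty$.

The variables $f=|B|^2$, $W=2g$ and $v+iu=\pm2\bar ABe^{2i\Theta}$ obey the kinetic system of Ref. [3],

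$$\dot f=\tfrac12Wv,\qquad \dot v=W(1\pm2f)-2\Omega u,\qquad \dot u=2\Omega v .$$

The value of $f$ at a finite time is the final occupation number for the field cut off at that time [15]. Our results therefore cover finite times as well.

We use the polar variables

$$\kappa=(k^2+\mu^2)^{1/2},\qquad c=k/\kappa,\qquad d\Gamma=\mu\,d\mu\,dk=\kappa^2d\kappa\,dc,$$

and write $\chi_+=c$, $\chi_-=(1-c^2)^{1/2}$. With $\hat F(\nu)=\int Fe^{-i\nu t}dt$, the lowest-order (Born) spectrum is

$$f^B_\pm=\frac{\chi_\pm^2\,|\hat F(2\kappa)|^2}{4\kappa^2}. \tag{7}$$

The first estimate is a WKB formula for complex momenta.

**Lemma 1.** *Let $a\in C_c^\infty$. Let $k,\mu$ be complex, with $R=(|k|^2+|\mu|^2)^{1/2}$ large and $|\omega|\ge R/2$. Suppose that the branch of $\Omega(t)$ which equals $\omega$ outside the pulse has $\operatorname{Im}\Omega\ge0$. Then, uniformly,*

$$\ln\alpha=-i\int(\Omega-\omega)\,dt\pm\frac i2\int\frac{g^2}{\Omega}\,dt+O(R^{-4}). \tag{8}$$

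*Proof.* We have $\alpha=A(\infty)\exp[-i\int(\Omega-\omega)dt]$. The function $\Omega-\omega$ and its time derivatives are $O(1)$, while $g$ and its derivatives are $O(R^{-1})$. For $Z=Be^{2i\Theta}$, eq. (6) reads

$$\dot A=gZ,\qquad Z(t)=\pm\int_{-\infty}^te^{2i[\Theta(t)-\Theta(t')]}\,gA\,dt' .$$

The exponential has modulus at most one, so $A$ and $Z$ are bounded. One integration by parts gives $Z=O(R^{-2})$, hence $A=1+O(R^{-3})$. We replace $A$ by $1$ in the integral and integrate by parts twice. This gives $Z=\pm ig/(2\Omega)+O(R^{-3})$. Integrating $\dot A=gZ$ proves eq. (8). ∎

To check the sign of $\operatorname{Im}\Omega$ we use a simple fact. A function $z+O(1/z)$, holomorphic near infinity and real on the real axis, has imaginary part $(1+O(|z|^{-2}))\operatorname{Im}z$. It therefore preserves the closed upper half-plane at large $|z|$.

The second estimate concerns real momenta and fields of limited smoothness. Here $H^\sigma$ is the Sobolev space defined by $\int(1+\nu^2)^\sigma|\hat F|^2d\nu<\infty$.

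**Lemma 2.** *Let $F$ satisfy (H) and lie in $H^n$, with $n\ge0$ an integer. Put $U_c=\exp(-2ic\int_0^ta\,dt')$ and $G_c=U_cF^{(n)}$. Then for $\kappa>\kappa_0$*

$$(2\kappa)^{n+1}\sqrt{f_\pm}=|\chi_\pm\hat G_c(2\kappa)|+\frac{\varrho(\kappa,c)}{\kappa},\qquad\int_{\kappa_0}^\infty\varrho^2d\kappa\le C, \tag{9}$$

*with $\kappa_0$ and $C$ independent of $c$.*

*Proof.* We use Berry's iteration of the adiabatic basis [16]. Equation (6) reads $i\dot Y=(\Omega\sigma_3+ig\sigma_1)Y$ for bosons and $i\dot Y=(\Omega\sigma_3-g\sigma_2)Y$ for fermions. For bosons substitute $Y=e^{\vartheta\sigma_2/2}\tilde Y$ with $\tanh\vartheta=g/\Omega$. For fermions substitute $Y=e^{-i\vartheta\sigma_1/2}\tilde Y$ with $\tan\vartheta=g/\Omega$.

After a constant change of phase of one component, the system has its original form. Starting from $(\Omega_0,g_0)=(\Omega,g)$, the new coefficients are

$$\Omega_{j+1}^2=\Omega_j^2\mp g_j^2,\qquad g_{j+1}=\frac{\Omega_j\dot g_j-g_j\dot\Omega_j}{2\Omega_{j+1}^2}. \tag{10}$$

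If $g_j\to0$ at $t=\pm\infty$, this step leaves the final $f$ unchanged.

Let $X_j$ be the space of functions whose derivatives of order $0,\dots,j$, multiplied by $e^{\varepsilon'|t|}$, lie in $L^2$. By (H), $F\in X_n$. Let $\mathcal M_j$ be the space of bounded functions with derivative in $X_j$. It is a Banach algebra, it acts boundedly on $X_j$, and it contains $X_{j+1}$.

Put $z=1/\kappa$. We claim that for $0\le j\le n$

$$z\Omega_j=1+zca+z^2\zeta_j,\qquad g_j=(z/2)^{j+1}\big(\chi F^{(j)}+zp_j\big). \tag{11}$$

Here $\zeta_j\in\mathcal M_{n-j}$ and $p_j\in X_{n-j}$ are holomorphic in a disc around $z=0$, with radius and bounds independent of $c$.

For $j=0$ the claim follows from $z\Omega=(1+2caz+a^2z^2)^{1/2}$ and eq. (6). If it holds for some $j<n$, then $g_j$ vanishes at infinity, and eq. (10) gives

$$z\Omega_{j+1}=z\Omega_j+O(z^4)\ \text{ in }\mathcal M_{n-j-1},\qquad g_{j+1}=\tfrac z2\dot g_j+O(z^{j+3})\ \text{ in }X_{n-j-1}.$$

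This proves eq. (11) by induction.

After $n$ steps $\|g_n\|_1=O(\kappa^{-n-1})$. With $\Theta_n=\int_0^t\Omega_n\,dt'$, the iteration series of eq. (6) gives

$$\sqrt f=\Big|\int g_ne^{-2i\Theta_n}dt\Big|+O(\kappa^{-3n-3}).$$

The error contributes $O(\kappa^{-2n-1})$ to $\varrho$, which is square integrable. By eq. (11),

$$g_ne^{-2i\Theta_n}=(z/2)^{n+1}e^{-2i\kappa t}\big[\chi G_c(t)+z\,p(t,z)\big].$$

The factor $\exp(-2iz\int_0^t\zeta_n)$ grows at most like $e^{C|z||t|}$, and the weight in $X_0$ absorbs it for small $|z|$. Hence $p(t,z)=\sum_lz^lp^{[l]}(t)$, with $\|p^{[l]}\|_{L^1\cap L^2}\le Cz_0^{-l}$ for some $z_0>0$. Apply Plancherel's theorem to each term and sum over $l$ for $\kappa>2/z_0$. This bounds the remaining part of $\varrho$. ∎

## 4. Analytic results

### 4.1 The total yield

**Theorem 1.** *For every real $F\in L^1\cap L^2$ and every $m\ge0$,*

$$w_-\le\frac1{12\pi}\int F^2dt,\qquad w_+\le\frac1{48\pi}\int F^2dt. \tag{12}$$

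*Both constants are optimal for each $m$. For massless fermions equality holds whenever $a\in C_c^\infty$ and $\int|a|\,dt\le1$.*

*Proof.* We apply the method of trace identities [13] twice, in $\mu^2$ and in $k$.

*Step 1: reduction.* At fixed $k$ and $\mu>0$, the iteration series of eq. (6) shows that $f$ is continuous in $F\in L^1$. By Fatou's lemma we may assume $F\in C_c^\infty$.

If $\int F\,dt\ne0$, append a pulse of fixed smooth shape, duration $L$ and opposite integral. It adds $O(1/L)$ to $\int F^2dt$. By the adiabatic theorem its effect on $f(k,\mu)$ vanishes as $L\to\infty$. Using Fatou's lemma again, we may assume $a\in C_c^\infty$.

*Step 2: a dispersion inequality.* For real $k$ and $\operatorname{Im}s\ge0$, let $\omega=(k^2+s)^{1/2}$ lie in the closed first quadrant. Define

$$l(k,s)=\ln|\alpha(k,\omega)|,\qquad\mathcal U(s)=\int l(k,s)\,dk .$$

At fixed $k$ we have $\alpha\to1$ at infinity, so there are finitely many zeros $s_j$ with $\operatorname{Im}s_j>0$. The Poisson–Jensen formula reads

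$$l(k,iy)=\frac1\pi\int\frac{y\,l(k,s)}{s^2+y^2}\,ds-\sum_j\ln\left|\frac{iy-\bar s_j}{iy-s_j}\right|. \tag{13}$$

Each term of the sum is nonnegative. For bosons the sum is empty, since a zero would be a nonreal eigenvalue of the self-adjoint operator $-\partial_t^2-P^2$.

For real $s$ and $k^2\ge C_0(1+|s|)$, with $C_0$ large, Lemma 1 gives $l=O(k^{-4})$. For the other $k$ we use eq. (4). Together these give $\int l^+dk\le C(1+|s|)^{3/4}$. The positive part of $l$ is thus integrable against the Poisson kernel, and we may integrate eq. (13) over $k$. For both statistics,

$$\pm\,\mathcal U(iy)\ge\frac1\pi\int\frac{y\,[\pm\,\mathcal U(s)]}{s^2+y^2}\,ds. \tag{14}$$

*Step 3: negative $s$.* Let $s=-\nu^2$ with $\nu>0$. For $\operatorname{Im}k\ge0$ put

$$J(k)=e^{i\int a\,dt}\,\alpha\big(k,(k^2-\nu^2)^{1/2}\big),$$

with the root asymptotic to $k$. By eq. (5), $\ln|J(k)|=l(k,s)$ for real $k$.

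Lemma 1 gives $J=1+O(k^{-2})$ in the closed upper half-plane. Let $k_j$ be the zeros of $J$ in the open half-plane. Divide $J$ by $\prod_j(k-k_j)/(k-\bar k_j)$ and integrate the logarithm around a large half-disc. The singularities on the real axis are logarithmic, so

$$\mathcal U(-\nu^2)=2\pi\sum_j\operatorname{Im}k_j\ge0 .$$

For fermions a zero $k_j$ gives a square integrable solution of eq. (1) with $\mu=i\nu$. That equation can be written as

$$(i\sigma_3\partial_t-a+\nu\sigma_2)\psi=k_j\psi .$$

The operator is self-adjoint, so there are no such zeros and $\mathcal U(-\nu^2)=0$. Thus $\pm\,\mathcal U\ge0$ on the negative axis for both statistics, and we may restrict the integral in eq. (14) to $s>0$.

*Step 4: large $y$.* Lemma 1 applies at $s=iy$ for all real $k$, and its error integrates to $O(y^{-3/2})$. The real part of its first term integrates to zero over $k$. Indeed, at each time it is the difference of two translates of $\operatorname{Im}(k^2+iy)^{1/2}$, which vanishes at $k=\pm\infty$. For the second term we use

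$$\int\frac{P^2\,dP}{(P^2+s)^{5/2}}=\frac2{3s},\qquad\int\frac{s\,dP}{(P^2+s)^{5/2}}=\frac4{3s}.$$

The result is

$$\pm\,\mathcal U(iy)=\frac{\lambda_\pm}{y}\int F^2dt+O(y^{-3/2}),\qquad\lambda_+=\tfrac1{12},\quad\lambda_-=\tfrac16 .$$

For $s>0$ we have $2\,\mathcal U=\int\ln(1\pm f_\pm)\,dk$. Multiply eq. (14) by $y$ and let $y\to\infty$. Monotone convergence gives

$$\int_0^\infty d\mu^2\int dk\,\big[\pm\ln(1\pm f_\pm)\big]\le2\pi\lambda_\pm\int F^2dt. \tag{15}$$

With eq. (3) this proves eq. (12).

*Step 5: optimality.* By Plancherel's theorem, the Born spectrum (7) integrates exactly to the right side of eq. (15). Fatou's lemma then shows that weak fields approach equality when $m=0$. The rescaling $F\to\Lambda^2F(\Lambda t)$ acts on the ratio $w/\int F^2dt$ as $m\to m/\Lambda$. Short weak pulses therefore approach equality for every $m$.

*Step 6: equality.* Consider fermions with $\int|a|\,dt\le1$. Fix $c$ and put $j(\kappa)=e^{ic\int a\,dt}\alpha(c\kappa,\kappa)$. In the eigenbasis of $c\sigma_3+\chi_-\sigma_1$, the off-diagonal coupling in eq. (1) has modulus at most $|a|$. Its iteration series gives $|j-1|\le\cosh1-1<1$ for $\operatorname{Im}\kappa\ge0$. Hence $\ln j$ is holomorphic there.

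By Lemma 1,

$$\ln j=-i\big(I_1\kappa^{-1}+I_2\kappa^{-2}+I_3\kappa^{-3}\big)+O(\kappa^{-4}),$$

where the $I_l$ are real and

$$I_3=\frac{1-c^2}{8}\int\big[F^2-(1-5c^2)a^4\big]dt .$$

Contour integration gives $\int_{\mathbb R}\kappa^2\ln|j|\,d\kappa=-\pi I_3$. On integrating over $c\in[-1,1]$ the $a^4$ term vanishes. Using eq. (5) we obtain $-\int\ln(1-f_-)\,d\Gamma=(\pi/6)\int F^2dt$, which is equality in eq. (15). ∎

### 4.2 Polynomial spectra

Let $N_\pm(K)=\int_{\mu>K}f_\pm\,d\Gamma$, so that $N_\pm/4\pi^2$ is the pair density per spin state above transverse mass $K$. Define $N^B_\pm$ in the same way from eq. (7).

**Theorem 2.** *Let $F$ satisfy (H).*

*(a) For $\sigma\ge0$ and $\mu_0>0$, the moment $\int_{\mu>\mu_0}\mu^{2\sigma}f_\pm\,d\Gamma$ is finite if and only if $F\in H^\sigma$.*

*(b) For $b,\gamma>0$, one has $N_\pm(K)\sim bK^{-\gamma}$ as $K\to\infty$ if and only if $N_\pm^B(K)\sim bK^{-\gamma}$.*

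*(c) If $\int_\nu^\infty|\hat F|^2d\nu'\sim S\nu^{-\gamma}$ with $S,\gamma>0$, then*

$$N_-(K)\sim\frac{S}{8(2K)^\gamma}\int_{-1}^1(1-c^2)^{1+\gamma/2}dc,\qquad\frac{N_-(K)}{N_+(K)}\to\gamma+2. \tag{16}$$

*Proof.* (a) The function $U_c$ has modulus one and is Lipschitz, uniformly in $c$. Multiplication by $U_c$ or its inverse is therefore uniformly bounded on $L^2$ and $H^1$. By interpolation the same holds on $H^\tau$ for $0\le\tau\le1$.

If $F\in H^\sigma$, apply Lemma 2 with $n=\lfloor\sigma\rfloor$. It bounds $\int_{\kappa_0}^\infty\kappa^{2\sigma+2}f\,d\kappa$ uniformly in $c$. On the remaining bounded region with $\mu>\mu_0$, the function $f$ is bounded. The moment is therefore finite.

Conversely, let the moment be finite. Choose $0<c<1$ such that $\int^\infty\kappa^{2\sigma+2}f\,d\kappa$ converges in both directions $c$ and $-c$. Suppose that $F\in H^n$ with $n<\sigma$, and put $\tau=\min(1,\sigma-n)$. Since $G_{-c}=\bar G_c$, eq. (9) for these two directions controls both signs of the frequency. It gives $G_c\in H^\tau$, hence $F\in H^{n+\tau}$. Induction from $n=0$ proves $F\in H^\sigma$.

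(b) Either hypothesis implies $F\in H^\sigma$ for $2\sigma<\gamma$, by (a) or by eq. (7). Choose the integer $n$ with $n<\gamma/2\le n+1$.

Let $h\in C_c^\infty(0,\infty)$, and let $h_L$ be the Fourier multiplier $h(\nu/L)$. The kernel of the commutator $[h_L,U_c]$ is that of $h_L$ times $U_c(t')-U_c(t)$. Its operator norm is thus at most $C/L$, uniformly in $c$.

Moreover $L[h_L,U_c]\xi\to0$ in $L^2$ for $\xi\in H^1$, because both terms of the commutator tend to zero separately. By density this holds for every $\xi\in L^2$. Hence

$$\|h_LG_c\|_2=\|h_LF^{(n)}\|_2+o(1/L),$$

with an error that is $O(1/L)$ uniformly in $c$.

Use this in eq. (9) with $L=K/\chi_-\ge K$, absorbing the power of $\kappa$ into the cutoff. The term $\varrho$ contributes $o(K^{-n-1})$ at each $c$, and $O(K^{-n-1})$ uniformly. Dominated convergence in $c$ gives, for every real $h\in C_c^\infty(0,\infty)$,

$$\Big(\int h(\mu/K)^2f\,d\Gamma\Big)^{1/2}-\Big(\int h(\mu/K)^2f^B\,d\Gamma\Big)^{1/2}=o(K^{-n-1})=o(K^{-\gamma/2}). \tag{17}$$

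The relation $N(K)\sim bK^{-\gamma}$ is equivalent to

$$K^\gamma\int h(\mu/K)^2f\,d\Gamma\to b\gamma\int h(x)^2x^{-\gamma-1}dx\quad\text{for all such }h .$$

In one direction this follows by integration by parts. In the other, approximate the indicator function of $[1,2]$ from above and below, and sum over dyadic shells. The same equivalence holds for $f^B$, so eq. (17) proves (b).

(c) By eq. (7),

$$N_\pm^B(K)=\frac18\int_{-1}^1dc\,\chi_\pm^2\int_{2K/\chi_-}^\infty|\hat F|^2d\nu .$$

Apply (b) and the identity $\int(1-c^2)^{1+\gamma/2}dc=(\gamma+2)\int c^2(1-c^2)^{\gamma/2}dc$. ∎

### 4.3 Exponential spectra

Let $d\in[0,\infty]$ be the supremum of those $y$ for which $F$ extends to a bounded holomorphic function on $|\operatorname{Im}t|<y$. Put $d=0$ if there is no such strip.

**Theorem 3.** *Let $F$ satisfy (H). For each statistics, and for every $k$ with at most one exception,*

$$\limsup_{\mu\to\infty}\frac1\mu\ln f_\pm(k,\mu)=-4d. \tag{18}$$

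*The same formula holds for the integrated spectrum $\int f_\pm\,dk$.*

Thus the spectrum is bounded by a decaying exponential exactly when $d>0$, and its inverse slope is $T=1/(4d)$.

*Proof.* We use a consequence of the two-constants theorem. If a bounded holomorphic function on a half-strip decays exponentially along the real axis, then it decays exponentially, at a smaller rate, on every narrower half-strip.

*Step 1: upper bound.* This is the standard contour shift [6]. For $d=0$ it suffices that $f$ is bounded at large $\mu$. Otherwise let $0<y<d$. On $|\operatorname{Im}t|\le y$ the field decays exponentially and $a$ is bounded. For large $\kappa$ the coefficients of eq. (6) are holomorphic there, with $\Omega=\kappa+O(1)$ and $|g|\le C|F|/\kappa$.

The limits of $A$ and $B$ at $\operatorname{Re}t\to\pm\infty$ do not depend on $\operatorname{Im}t$. On the line $\operatorname{Im}t=-y$ we have $\operatorname{Im}\Theta=-y\kappa+O(1)$. The system for $(A,e^{2y\kappa}B)$ on this line has uniformly integrable coefficients, so $f\le C_ye^{-4y\kappa}$. This gives "$\le$" in eq. (18) for every $k$, and also for the integrated spectrum.

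It remains to prove the following statement.

$(*)$ *If $D>0$ and $\int_1^\infty f(k,\mu)e^{4D\mu}d\mu<\infty$ for two different values of $k$, then $d\ge D$.*

Indeed, two exceptions to eq. (18) would give $(*)$ with some $D>d$. By Fubini's theorem, so would a failure for the integrated spectrum.

*Step 2: scattering solutions.* Fix one of the two values of $k$. Let $Q_{\rm in}$ and $Q_{\rm out}$ be the real limits of $Q$ at $t=-\infty$ and $t=+\infty$. With $V=Q_{\rm out}-Q$ and $\xi^2=\mu^2+Q_{\rm out}$, eq. (2) becomes $-\ddot\phi+V\phi=\xi^2\phi$.

Since $e^{\varepsilon't}V$ is integrable at $+\infty$, there is a solution

$$\Phi(t,\xi)=e^{i\xi t}+\int_t^\infty\mathcal K(t,x)e^{i\xi x}dx,\qquad V=-2\frac d{dt}\mathcal K(t,t). \tag{19}$$

The kernel is continuous, and $|\mathcal K(t,x)|\le C_{t_0}e^{-\varepsilon'(t+x)/2}$ for $x\ge t\ge t_0$. This is Lemma 3.1.1 of Ref. [17]. Its proof by successive approximations does not use reality of $V$.

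For $\operatorname{Im}\xi\ge0$ and $|\xi|\ge R$, with $R$ large, put $\omega=(\xi^2+Q_{\rm in}-Q_{\rm out})^{1/2}\sim\xi$. Let $\Psi(t,\xi)$ be the solution proportional to $e^{-i\omega t}$ at $-\infty$, normalized by $\Psi\dot\Phi-\dot\Psi\Phi=2i\xi$. Volterra iteration shows that $\Psi$ is holomorphic in $\xi$ and continuous up to the boundary. At fixed $t$ it gives $\Psi=e^{-i\xi t}(1+O(1/\xi))$.

For real $\xi$,

$$\Psi(t,\xi)=\Phi(t,-\xi)+r(\xi)\Phi(t,\xi).$$

For bosons $|r|^2=f/(1+f)$. For fermions $|r|^2$ equals $f/(1-f)$ times $\tan^2(\theta/2)$ or $\cot^2(\theta/2)$ at $t=+\infty$, according to the sign of $\xi$. At large $\mu$ we have $\theta\to\pi/2$ and $f\to0$, so $|r|^2\le Cf$. The Cauchy–Schwarz inequality gives

$$\int_{|\xi|>R}|r|\,e^{2y|\xi|}d\xi<\infty\qquad\text{for all }y<D. \tag{20}$$

*Step 3: a Marchenko equation.* Bound states, thresholds and spectral singularities lie in $|\xi|<R$. We avoid them with a large contour, following an idea of Zhou [18].

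Choose $t_1$ so large that $\Phi(t_1,\xi)\ne0$ for $\operatorname{Im}\xi\ge0$. Let $\Xi(t,\xi)$ be the solution with $\Xi(t_1)=0$ and $\dot\Xi(t_1)=-2i\xi/\Phi(t_1,\xi)$. It is holomorphic in the upper half-plane and continuous up to the real axis. Its Wronskian with $\Phi$ is also $2i\xi$.

Let $C_R$ be the upper semicircle from $-R$ to $R$. Equality of the Wronskians gives

$$\Psi=\Xi+r_1\Phi\ \text{ on }C_R,\qquad\Phi(t,-\xi)=\Xi+r_0\Phi\ \text{ on }[-R,R],$$

with continuous functions $r_1(\xi)$ and $r_0(\xi)$.

For $x>t$, Jordan's lemma shows that $(\Psi-e^{-i\xi t})e^{i\xi x}$ has zero integral along $(-\infty,-R]\cup C_R\cup[R,\infty)$. In this integral we move the part containing $\Xi-e^{-i\xi t}$ from $C_R$ to $[-R,R]$. Fourier inversion of eq. (19) then gives

$$\mathcal K(t,x)+M(t+x)+\int_t^\infty\mathcal K(t,x')M(x'+x)\,dx'=0, \tag{21}$$

where

$$2\pi M(x)=\int_{|\xi|>R}r\,e^{i\xi x}d\xi-\int_{-R}^Rr_0\,e^{i\xi x}d\xi+\int_{C_R}r_1\,e^{i\xi x}d\xi .$$

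By continuity, eq. (21) holds for all $x\ge t$.

By eq. (20), $M$ is holomorphic for $|\operatorname{Im}x|<2D$ and bounded on every narrower right half-strip. Equation (21) at $x=t$ shows that $M$ decays exponentially along the positive real axis. It therefore does so in these half-strips as well.

*Step 4: meromorphic continuation.* We continue eq. (21) in $t$, as is done for solutions of the KdV equation in Ref. [19]. Let $\mathcal H_t$ be the operator on $L^2(0,\infty)$ with kernel $M(2t+x+x')$. It is Hilbert–Schmidt and holomorphic for $|\operatorname{Im}t|<D$. Its norm tends to zero as $\operatorname{Re}t\to+\infty$, uniformly in narrower strips.

By the analytic Fredholm theorem [20], $(1+\mathcal H_t)^{-1}$ is meromorphic in the strip. Equation (21) reads

$$(1+\mathcal H_t)\,\mathcal K(t,t+\cdot)=-M(2t+\cdot),$$

so $\mathcal K(t,t+\cdot)$ is meromorphic with values in $L^2$. By eqs. (21) and (19), the functions $\mathcal K(t,t)$, $V(t)$ and $\Phi(t,i)$ are meromorphic too. Also $V\to0$ as $\operatorname{Re}t\to+\infty$, uniformly in narrower strips.

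The poles of $V$ are restricted in two ways:

- They have order at most two, because $V=\ddot\Phi(t,i)/\Phi(t,i)-1$.
- Their residues vanish, because $V$ is the derivative of a meromorphic function.

*Step 5: two momenta exclude poles.* For the two values of $k$,

$$Q_{k_1}-Q_{k_2}=2(k_1-k_2)\,a+k_1^2-k_2^2 .$$

Hence $a$ is meromorphic in the strip and has zero residues. Any pole of $a$ would have order $p\ge2$. Then $Q=(k+a)^2+i\eta\dot a$ would have a pole of order $2p\ge4$, which Step 4 excludes.

So $a$ is holomorphic for $|\operatorname{Im}t|<D$ and bounded in narrower right half-strips. Replacing $P(t)$ by $P(-t)$ leaves $f$ unchanged, and the same argument gives boundedness in left half-strips. By Cauchy's estimate $F=\dot a$ is bounded in every narrower strip. This proves $(*)$. ∎

The exception in Theorem 3 cannot be removed. For $a=\tau^{-1}\operatorname{sech}(t/\tau)$ and $k=0$, eq. (1) is the Rosen–Zener problem [21]. It gives $f_-=\sin^2(\int a\,dt)\operatorname{sech}^2(\pi\mu\tau)=0$ for all $\mu$, although $d=\pi\tau/2$. The theorem shows that such a cancellation cannot improve the slope at two momenta.

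### 4.4 The three profiles of Skokov and Lévai

The pulse of Refs. [3,4] is $F=E_0\operatorname{sech}^2(t/\delta)$, in units with $e=1$. For the complete pulse $d=\pi\delta/2$, so $T=1/(2\pi\delta)$ for both statistics. At $\delta=0.1E_0^{-1/2}$ this gives $T\approx1.59E_0^{1/2}$. The fits of Ref. [3] are $1.6E_0^{1/2}$ for bosons and $1.45E_0^{1/2}$ for fermions. Their difference is not an asymptotic effect.

The constant and the Bjorken-scaled fields are observed at a time $t_*$ when $F_*=F(t_*)\ne0$. The cut field satisfies (H). It has one jump, and its piecewise derivative has bounded variation. Hence $|\hat F(\nu)|=|F_*|/\nu+O(\nu^{-2})$, and Theorem 2 gives

$$N_-(K)\sim\frac{3\pi F_*^2}{128K},\qquad N_+(K)\sim\frac{\pi F_*^2}{128K}.$$

For these fields the usual adiabatic expansion also gives the pointwise tail. We have $B(\infty)=\pm\int ge^{-2i\Theta}dt+O(\kappa^{-3})$, and two integrations by parts yield

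$$f_\pm=\frac{\chi_\pm^2F_*^2}{16\kappa^4}+O(\kappa^{-5}).$$

There is no logarithm. The form $\ln k_T/k_T^4$ fitted in Refs. [3,4] can therefore hold only over a finite range.

## 5. Discussion

We have turned the observation of Ref. [3] into necessary and sufficient conditions, valid at any field strength. The Sobolev regularity of the field determines which transverse moments exist, and its strip of analyticity determines the exponential slope. Conversely, the spectrum determines both properties of the field. Smooth fields of class (H) which are not analytic form a third family. Their spectra have finite moments of every order but obey no exponential bound.

Fermion dominance at high $k_T$ survives integration over longitudinal momentum. For a tail $K^{-\gamma}$ as in Theorem 2(c), fermions outnumber bosons of the same charge by the factor $\gamma+2$ per spin state.

Theorem 1 solves the problem of maximizing the fermion yield at fixed $\int E^2dt$ for homogeneous fields of fixed direction. No pulse shape exceeds the massless lowest-order value, and short weak pulses approach it. Schwinger's constant-field result at $m=0$, with rates $F^2/24\pi$ and $F^2/96\pi$ [22], reaches exactly half of the two bounds. For bosons the bound controls the vacuum persistence probability, and we make no claim about the pair number.

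The proofs allow any time profile in the stated classes, so $F$ may include a homogeneous back reaction. They do not cover collisions, fields of changing direction, or the discrete transverse modes of a narrow flux tube. Whether eq. (12) holds for rotating or inhomogeneous electric fields remains open.
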